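\documentclass[iop]{emulateapj}
\usepackage{amsmath,amssymb,bm,natbib}

\begin{document}

\title{Instability of the magnetic neutral line in rotating relativistic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purely poloidal stellar magnetic fields have long been known to be unstable, but in general relativity the evidence is numerical, and the effect of rotation is disputed. We prove that a poloidal field with a nondegenerate neutral line is unstable at any field strength, for any stratification, and however fast the star rotates, rigidly or differentially. The growth rate is at least the angular frequency with which Alfv\'en waves circle that line. We give this bound in closed form and find that the Coriolis force does not enter it. The proof retains the metric perturbations, holds in any gauge, and does not depend on the conditions at the stellar surface. It needs no axisymmetry, and so also covers barotropic or strongly stratified oblique rotators. Finally, the structure responsible for the instability is frozen into the fluid. An ideal evolution that keeps the neutral line inside the star therefore cannot relax smoothly to a stable static configuration, axisymmetric or not.
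\end{abstract}

\section{Introduction}

The magnetic field of a neutron star (NS) survives for vastly longer than an Alfv\'en crossing time, so its geometry is restricted by hydromagnetic stability. The simplest candidate, a purely poloidal field, fails this test in nonrotating Newtonian stars. Using the energy principle, \citet{Markey1973} and \citet{Wright1973} showed that the closed loops around the neutral line, where the field vanishes, slip past one another in the direction perpendicular to gravity. The growth rate is usually estimated as the local Alfv\'en frequency \citep[e.g.][]{Braithwaite2009}.

For relativistic stars the instability has been studied with simulations. \citet{Ciolfi2011} and \citet{Lasky2011} evolved nonrotating polytropes on a fixed spacetime, with fields of order $10^{16}\,$G \citep[see also][]{Ciolfi2012}. \citet{Ciolfi2011} found a growth rate roughly proportional to the field, which they extrapolated to pulsar strengths. They also found a non-axisymmetric final state, which they interpreted through the conservation of helicity in ideal magnetohydrodynamics (MHD).

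Rotation makes the problem harder, because a displacement that lowers the energy need no longer grow. \citet{Pitts1985} argued that suppression is unlikely, except perhaps at large obliquity. In Newtonian simulations, \citet{Geppert2006} found rapid aligned rotators to be stabilised, and \citet{Lander2011} followed the effect of rotation on the $m=2$ mode. \citet{Braithwaite2007} found the linear growth to be unaffected. He explained this heuristically: the Coriolis force does not act on displacements along the rotation axis, and is ineffective on part of the magnetic equator of an oblique rotator. Recent relativistic simulations report instead that rotation delays the instability or lengthens its timescale \citep{Venturi2025,Joshi2026}. We are not aware of a proof of instability, or of a rigorous bound on the growth rate, for a rotating relativistic star.

Here we supply both. We use the horizontal displacement of Markey, Tayler and Wright, and the idea of bounding growth from below with short waves \citep{Friedlander1991,Lifschitz1991}, developed for Newtonian MHD by \citet{Vishik1998}. We use the wave packet as a test function for the exact equations. This avoids having to solve for either the metric or the stellar exterior.

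Section 2 sets out the equations and the class of equilibria. Section 3 proves the instability and applies it to aligned rotators, oblique rotators and the final state. Section 4 collects the conclusions and their limitations.

\section{Physical system and analytical setup}

We set $G=c=1$ and consider a perfectly conducting perfect fluid. Its baryon density $n$ and energy density $e$ are smooth functions of the pressure $p$ and of an advected variable $s$, such as entropy or composition. We write $w=e+p$, with partial derivatives $w_p,w_s$, and assume that $n$, $w$ and $\partial e/\partial p$ are positive in the region of interest. If $\sqrt{4\pi}\,b^\mu$ is the comoving magnetic field and $\Pi=p+b^2/2$, then
\[
T^{\mu\nu}=(w+b^2)u^\mu u^\nu+\Pi g^{\mu\nu}-b^\mu b^\nu .
\]
Let $u^\mu=U(1,v^i)$, $D=\sqrt{-g}\,nU$ and $\beta^i=(b^i-b^tv^i)/n$, so that $b^\mu=n(\beta^\mu+u^\mu u_\nu\beta^\nu)$ with $\beta^t=0$. The ideal-MHD equations imply $\partial_i(D\beta^i)=0$ and
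\begin{gather}
\partial_tD+\partial_i(Dv^i)=0,\label{eq:mass}\\
\partial_ts+v^i\partial_is=0,\label{eq:s}\\
\partial_t\beta^i+v^j\partial_j\beta^i=\beta^j\partial_jv^i,\label{eq:ind}\\
(w+b^2)a_\mu-b^\nu a_\nu b_\mu+P_\mu^{\ \nu}(\partial_\nu\Pi-b^\rho\nabla_\rho b_\nu)=0 .\label{eq:euler}
\end{gather}
Here $a_\mu=u^\nu(\partial_\nu u_\mu-\partial_\mu u_\nu)$ is the acceleration and $P_\mu^{\ \nu}=\delta_\mu^\nu+u_\mu u^\nu$. In Eq.~(\ref{eq:euler}) we have used $\nabla_\nu b^\nu=b^\nu a_\nu$, which follows from the induction equation.

We say that an equilibrium has an \textit{elliptic null} if there are coordinates $(t,\bm x)$ in which all fields are smooth and independent of $t$ on a small closed ball $\mathcal U$ about $\bm x=0$, with
\begin{equation}
\begin{gathered}
g_{\mu\nu}=\eta_{\mu\nu}+O(|x|),\qquad \bm v=O(|x|^2),\\
\bm\beta=A\bm x+O(|x|^2),
\end{gathered}\label{eq:null}
\end{equation}
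where the matrix $A$ has eigenvalues $0,\pm i\Lambda$ and $\Lambda>0$.

The first condition is a normalisation, reached by a linear change $t\to c_0t+c_ix^i$, $x^i\to c^i_{\ j}x^j$. It makes $t$ the proper time at the null. The second holds in corotating coordinates for any static or rigidly rotating star, and we shall see that it also allows differential rotation. The third says that the linearised field lines are ellipses. The number $\Lambda$ is independent of the coordinates, because at a zero of $b^\mu$ the matrix $\partial_j\beta^i$ represents the tensor $\nabla_\nu(b^\mu/n)$ on the rest space of the fluid.

The range of $A$ is a plane $\Sigma$, on which $A^2=-\Lambda^2$. Let $\bm k$ be its unit normal, so that $\bm k\cdot A\bm x=0$, and let $\perp$ denote orthogonal projection on $\Sigma$. At the null we define the vorticity $\omega^i=\frac12\epsilon^{ijl}\partial_ju_l$, the Schwarzschild discriminant $\bm{\mathcal A}=-(w_s/w)\nabla s$, and
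\begin{equation}
\gamma=\frac{n\Lambda}{\sqrt w},\qquad \omega_k=\bm\omega\cdot\bm k,\qquad N_k^2=\bm a_\perp\cdot\bm{\mathcal A}_\perp .
\end{equation}
Thus $2\pi/\gamma$ is the time an Alfv\'en wave needs to go round a small loop. The quantity $N_k^2$ is a projected squared buoyancy frequency and may have either sign.

Force balance relates these quantities. By Eq.~(\ref{eq:null}), $a_i=-\partial_i\ln U+O(|x|^2)$, and Eq.~(\ref{eq:euler}) reads $w\bm a+\nabla\Pi=n^2A^2\bm x+O(|x|^2)$. Differentiating at the origin shows that $n^2(A^2)_{ij}-a_i\partial_jw$ is symmetric. There $\nabla p=-w\bm a$, so that $\nabla w=-w(w_p\bm a+\bm{\mathcal A})$. Hence
\begin{equation}
(n^2/w)(A^2)_{ij}+a_i\mathcal A_j\quad\text{is symmetric.}\label{eq:sym}
\end{equation}
In particular, the map $M\bm y=\bm a_\perp(\bm{\mathcal A}\cdot\bm y)$ is symmetric on $\Sigma$. It has rank at most one, so its eigenvalues are $0$ and $N_k^2$.

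To describe perturbations, let $\delta q$ be the deviation of $q=(p,s,v^i,\beta^i,g_{\mu\nu})$ from equilibrium, and let $h=\delta g$. We measure it by
\begin{equation}
\begin{gathered}
Q(t)^2=\int_{\mathcal U}\left(|\delta q|^2+|\partial h|^2\right)d^3x,\\
\theta=\sup_{[0,T]\times\mathcal U}\left(|\delta q|+|\partial\delta q|\right),
\end{gathered}
\end{equation}
where $\partial$ includes the time derivative. The first is the usual energy norm of the linearised Einstein--MHD system, restricted to $\mathcal U$. The second controls the nonlinear terms. The letter $C$ denotes positive constants that are independent of the perturbation and of $T$.

\section{Results}

It helps to list what the earlier work leaves to be established: \textit{(i)} that the instability is determined by the neighbourhood of the neutral line alone; \textit{(ii)} that it grows at an Alfv\'en rate for all field strengths and on a dynamical spacetime; \textit{(iii)} whether rotation lowers that rate; and \textit{(iv)} whether ideal evolution can remove the instability. All four points are addressed by the following statement.

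\medskip\noindent\textbf{Theorem.} \textit{Consider an equilibrium with an elliptic null, and let $\lambda$ be a root of}
\begin{equation}
(\lambda^2-\gamma^2)(\lambda^2-\gamma^2+N_k^2)+4\omega_k^2\lambda^2=0\label{eq:disp}
\end{equation}
\textit{with $\sigma={\rm Re}\,\lambda>0$. There are $C,\varepsilon_0,\theta_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$ and $0<\alpha\le\varepsilon^7$ there exist smooth initial data that satisfy the Einstein and Maxwell constraints, coincide with the equilibrium for $|x|\ge\varepsilon^2$, and have $\alpha/C\le Q(0)\le C\alpha$. Every $C^1$ solution on $[0,T]\times\mathcal U$ with these data and with $\theta\le\theta_0$ obeys}
\begin{equation}
\frac{Q(0)}{C}\le e^{-\sigma T}Q(T)+(\varepsilon+\theta)\int_0^T\! e^{-\sigma t}Q(t)\,dt .\label{eq:main}
\end{equation}
\textit{For the linearised equations the same holds with $\theta$ replaced by zero. Both statements also hold in the Cowling approximation.}

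\medskip
When this conclusion holds we call the equilibrium \textit{unstable with growth rate at least $\sigma$}. To see why, suppose that the linear solutions satisfied $Q(t)\le C_1e^{\sigma't}Q(0)$ with $\sigma'<\sigma$. Then Eq.~(\ref{eq:main}) would give
\[
1\le CC_1\left[e^{-(\sigma-\sigma')T}+\varepsilon/(\sigma-\sigma')\right],
\]
which is false for large $T$ and small $\varepsilon$. If the linear problem for the whole star is well posed in a norm that reduces to $Q$ on $\mathcal U$, the uniform boundedness principle then provides individual solutions with $e^{-\sigma't}Q(t)$ unbounded. For nonlinear solutions, Eq.~(\ref{eq:main}) gives
\begin{equation}
\max_{[0,T]}Q\ge C^{-1}\min\left\{e^{\sigma T},(\varepsilon+\theta)^{-1}\right\}Q(0).
\end{equation}

No gauge condition and no boundary condition is imposed. The growth therefore cannot be removed by a change of coordinates that preserves the data, or by adding a crust or a magnetosphere.

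The proof has four steps. We isolate the leading terms of the equations, average them against a wave packet, extract a growing amplitude, and construct data that excite it.

\medskip\noindent\textit{Step 1: leading terms.}
Equations (\ref{eq:mass})--(\ref{eq:euler}) have the form $Z^\mu(q)\partial_\mu q=0$ with smooth coefficients. For small $\theta_0$, therefore, $\delta q$ solves the linearised equations with a source $\mathcal R$ such that $|\mathcal R|\le C\theta|\delta q|$. In Steps 1--3, $\delta$ applied to a function of $q$ means its linearisation.

Let $O_j$ denote any smooth, time-independent coefficient that is $O(|x|^j)$. We call \textit{minor} any sum of terms of the types
\begin{equation}
\begin{gathered}
O_1\delta q,\quad O_0h,\quad \partial_t(O_1\delta q+O_0h),\\
O_1\partial h,\quad O_2\partial\delta q,\quad O_0\mathcal R,
\end{gathered}\label{eq:minor}
\end{equation}
and write $\equiv$ for equality up to minor terms. A minor term remains minor when multiplied by $O_0$.

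In equilibrium, $u_i$ and $b^i$ are $O(|x|)$, while $u^i$ and $b^t$ are $O(|x|^2)$. The normalisation of $u^\mu$ and the expression for $b^\mu$ give
\begin{gather*}
\delta U=O_1\delta q+O_0h,\qquad \delta u_i=\delta v^i+O_1\delta q+O_0h,\\
u^\nu\delta u_\nu=\tfrac12h_{uu},\qquad \delta b^t=O_1\delta q,
\end{gather*}
where $h_{uu}=h_{\mu\nu}u^\mu u^\nu$. Both $\delta b^i$ and $\delta b_i$ equal $n\,\delta\beta^i+O_1\delta q$.

The perturbed acceleration is
\[
\delta a_i=\delta u^\nu(\partial_\nu u_i-\partial_iu_\nu)+u^\nu\partial_\nu\delta u_i-\tfrac12\partial_ih_{uu}+\delta u_\nu\partial_iu^\nu .
\]
Up to minor terms, the first term is $2(\bm\omega\times\delta\bm v)_i$ and the second is $\partial_t\delta v^i$. The last equals $\frac12h_{uu}\partial_i\ln U+U\delta u_j\partial_iv^j$, which is minor.

We turn to the other terms of Eq.~(\ref{eq:euler}). The variation of $b^\nu a_\nu b_i$ has the form $O_1\delta q+O_2\partial\delta q$, and $\delta(b^2)=O_1\delta q$. Since $u_i=O(|x|)$, while $u^j$ and $u^\nu\partial_\nu\Pi$ are $O(|x|^2)$, we have $\delta(P_i^{\ \nu}\partial_\nu\Pi)\equiv\partial_i\delta\Pi$. In the tension term, the projector and the Christoffel symbols contribute only $O_1\delta q+O_2\partial\delta q$, so that
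\begin{align*}
\delta(P_i^{\ \nu}b^\rho\nabla_\rho b_\nu)&\equiv\delta b^j\partial_jb_i+b^j\partial_j\delta b_i\\
&\equiv n^2\left[(A+\mathcal D)\delta\bm\beta\right]_i ,
\end{align*}
where $\mathcal D=(A\bm x)\cdot\nabla$.

From here to the end of the proof, $n,w,w_p,w_s,\bm a,\bm\omega$ and $\nabla s$ stand for their values at the null. Equations (\ref{eq:euler}), (\ref{eq:ind}), (\ref{eq:s}) and (\ref{eq:mass}) become
\begin{gather}
\begin{split}
w(\partial_t\delta\bm v+2\bm\omega\times\delta\bm v)&+\bm a\,(w_p\delta p+w_s\delta s)\\
&+\nabla\mathcal P\equiv n^2(A+\mathcal D)\delta\bm\beta,
\end{split}\label{eq:L1}\\
\partial_t\delta\bm\beta\equiv(\mathcal D-A)\delta\bm v,\qquad
\partial_t\delta s\equiv-\delta\bm v\cdot\nabla s,\label{eq:L2}\\
\partial_t\delta D+\partial_i(D\,\delta v^i)\equiv0,\label{eq:L3}
\end{gather}
where $\mathcal P=\delta\Pi-\frac12wh_{uu}=\delta p+O_1\delta q+O_0h$.

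\medskip\noindent\textit{Step 2: averages.}
For a fixed smooth profile $\chi$ supported in the unit ball, define
\[
f_\chi=\varepsilon^{-3}\chi(\bm x/\varepsilon^2)\,e^{-i\bm k\cdot\bm x/\varepsilon^3},\qquad
\langle X\rangle_\chi=\int f_\chi X\,d^3x .
\]
The packet has width $\varepsilon^2$ and wavelength $2\pi\varepsilon^3$. Its $L^2$ norm does not depend on $\varepsilon$, so $|\langle X\rangle_\chi|\le C\|X\|_{L^2}$. Integrating by parts, and using ${\rm tr}\,A=0$ and $\bm k\cdot A\bm x=0$, we obtain
\begin{gather}
\langle\partial_jX\rangle_\chi=i\varepsilon^{-3}k_j\langle X\rangle_\chi-\varepsilon^{-2}\langle X\rangle_{\partial_j\chi},\label{eq:I1}\\
\langle X\rangle_\chi=-i\varepsilon^3\langle\bm k\cdot\nabla X\rangle_\chi-i\varepsilon\langle X\rangle_{\bm k\cdot\nabla\chi},\label{eq:I2}\\
\langle\mathcal DX\rangle_\chi=-\langle X\rangle_{\mathcal D\chi}.\label{eq:I3}
\end{gather}

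For functions of time we write $Y_1\simeq Y_2$ if
\[
Y_1-Y_2=r_0+\dot r_1,\qquad |r_0|+|r_1|\le C(\varepsilon+\theta)Q .
\]
Every minor term has average $\simeq0$, whatever the profile. For $O_1\delta q$ and $O_1\partial h$ this holds because $|x|\le\varepsilon^2$ on the packet. For $O_0h$ it follows from Eq.~(\ref{eq:I2}), since $Q$ controls $\partial h$. The time derivatives in Eq.~(\ref{eq:minor}), including $O_2\partial_t\delta q$, then contribute to $\dot r_1$. Next, $O_2\partial_j\delta q=\partial_j(O_2\delta q)+O_1\delta q$, and Eq.~(\ref{eq:I1}) bounds its average by $C\varepsilon^{-3}\varepsilon^4Q$. Finally, the average of $O_0\mathcal R$ is at most $C\theta Q$.

The matrices $e^{tA}$ are periodic in $t$. Averaging a nonnegative bump function of small support over one period of this flow gives a real profile with $\mathcal D\chi=0$, which we normalise to $\int\chi^2=1$. We now fix this $\chi$ and drop the subscript. By Eq.~(\ref{eq:I3}), $\langle\mathcal DX\rangle=0$. Physically, each loop is displaced without being bent.

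\medskip\noindent\textit{Step 3: the growing amplitude.}
Average Eq.~(\ref{eq:L3}), use Eq.~(\ref{eq:I1}) and multiply by $\varepsilon^3$. Since $D=D(0)+O(\varepsilon^2)$ on the packet,
\begin{equation}
\langle\bm k\cdot\delta\bm v\rangle\simeq0 .\label{eq:kv}
\end{equation}
For any profile, each term of Eq.~(\ref{eq:L1}) other than $\nabla\mathcal P$ has an average of the form $O(Q)+\frac{d}{dt}O(Q)$; for $\mathcal D\delta\bm\beta$ this follows from Eq.~(\ref{eq:I3}). The same is then true of $\langle\bm k\cdot\nabla\mathcal P\rangle$, and Eq.~(\ref{eq:I2}) yields
\begin{equation}
\langle\delta p\rangle\simeq\langle\mathcal P\rangle\simeq0 .\label{eq:dp}
\end{equation}

For a constant vector $\bm z\in\Sigma$, the field
\[
\bm z f_\chi+i\varepsilon\left(\bm z f_{\bm k\cdot\nabla\chi}-\bm k f_{\bm z\cdot\nabla\chi}\right)
\]
has exactly zero divergence. We integrate its scalar product with Eq.~(\ref{eq:L1}). The gradient $\nabla\mathcal P$ drops out. In the remaining terms, the part of the field proportional to $\varepsilon$ contributes $\simeq0$. Define the two vectors
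\[
\bm y=\langle\delta\bm v\rangle_\perp,\qquad
\bm F=\frac1w\left[n^2A\langle\delta\bm\beta\rangle-w_s\bm a_\perp\langle\delta s\rangle\right],
\]
which lie in the complexification of $\Sigma$. With Eqs.~(\ref{eq:kv}) and (\ref{eq:dp}), and $(\bm\omega\times\bm y)_\perp=\omega_k\bm k\times\bm y$, we find
\begin{equation}
\dot{\bm y}\simeq\bm F-2\omega_k\,\bm k\times\bm y .\label{eq:O1}
\end{equation}
The averages of Eq.~(\ref{eq:L2}) are $\frac d{dt}\langle\delta\bm\beta\rangle\simeq-A\bm y$ and $\frac d{dt}\langle\delta s\rangle\simeq-\bm y\cdot\nabla s$. Since $A^2\bm y=-\Lambda^2\bm y$, they give
\begin{equation}
\dot{\bm F}\simeq(\gamma^2-M)\bm y .\label{eq:O2}
\end{equation}

In an orthonormal basis of $\Sigma$ that diagonalises $M$, the characteristic polynomial of the system (\ref{eq:O1})--(\ref{eq:O2}) is
\[
\det\begin{pmatrix}\lambda^2-\gamma^2&-2\omega_k\lambda\\ 2\omega_k\lambda&\lambda^2-\gamma^2+N_k^2\end{pmatrix},
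\]
which is the left-hand side of Eq.~(\ref{eq:disp}). Let $(\bm c,\bm d)$ be a left eigenvector for $\lambda$. It satisfies $\bm c=\lambda\bm d$, so $\bm c\neq0$ and we may take $|\bm c|=1$.

The amplitude $\ell=\bm c\cdot\bm y+\bm d\cdot\bm F$, formed without complex conjugation, obeys $\dot\ell=\lambda\ell+r_0+\dot r_1$. Setting $L=\ell-r_1$ and integrating,
\begin{equation}
e^{-\lambda T}L(T)=L(0)+\int_0^Te^{-\lambda t}(r_0+\lambda r_1)\,dt .\label{eq:duh}
\end{equation}
Because $|L|\le CQ$, this proves Eq.~(\ref{eq:main}) for any data with $|L(0)|\ge Q(0)/C$.

\medskip\noindent\textit{Step 4: initial data.}
We leave unchanged $s$, $D\beta^i$ and the spatial metric, as well as the lapse, the shift and their time derivatives. (Changing these last derivatives by $O(\alpha)$ in $L^2$, to suit a given gauge, affects nothing.) The magnetic constraint then holds, and Gauss's law only defines the charge density. We change the extrinsic curvature by
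\[
\delta K_{ij}=8\pi w\alpha\,{\rm Re}\left[-i\varepsilon^3(k_i\bar c_j+\bar c_ik_j)\bar f_\chi\right],
\]
where a bar denotes complex conjugation.

We then \textit{define} the energy and momentum densities $E$ and $S_i$ by the Einstein constraints
\[
16\pi E={}^{(3)}\!R+K^2-K_{ij}K^{ij},\quad 8\pi S_i={}^{(3)}\nabla_j(K^j_{\ i}-\delta^j_iK).
\]
Since $\bm k\cdot\bm c=0$, and the metric is Euclidean up to $O(\varepsilon^2)$ on the packet, we have in $L^2$
\[
\delta E=O(\varepsilon\alpha),\qquad\delta\bm S=w\alpha\,{\rm Re}(\bar{\bm c}\bar f_\chi)+O(\varepsilon\alpha).
\]
Pointwise, both are $O(\alpha\varepsilon^{-3})$, which is $O(\varepsilon^4)$.

At the null, the map $(p,\bm v)\mapsto(E,\bm S)$ has the invertible Jacobian ${\rm diag}(\partial e/\partial p,w,w,w)$. The implicit function theorem therefore gives smooth $p$ and $\bm v$ that solve the constraints exactly and equal their equilibrium values outside the packet. They satisfy, in $L^2$,
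\[
\delta\bm v=\alpha\,{\rm Re}(\bar{\bm c}\bar f_\chi)+O(\varepsilon\alpha),\qquad \delta p,\ \delta\bm\beta=O(\varepsilon\alpha).
\]
For the linearised equations we use the linearisation of this construction. In the Cowling approximation we simply prescribe $\delta\bm v=\alpha\,{\rm Re}(\bar{\bm c}\bar f_\chi)$ at fixed $p$, $s$ and $D\beta^i$.

In each case $Q(0)\le C\alpha$, and the data have $C^1$ size $O(\alpha\varepsilon^{-6})$, which is $O(\varepsilon)$. Now $\int|f_\chi|^2=1$, while one integration by parts gives $\int f_\chi^2=O(\varepsilon)$. Hence
\begin{equation}
L(0)=\alpha\left[\tfrac12+O(\varepsilon+\theta)\right].\label{eq:L0}
\end{equation}
For small $\varepsilon_0$ and $\theta_0$ we obtain $|L(0)|\ge\alpha/4$, and therefore also $Q(0)\ge\alpha/C$. This completes the proof. \hfill$\square$

\medskip
The same identity gives nonlinear instability in Sobolev norms, by a high-frequency argument of the kind used by \citet{Koch2002}. This requires an assumption of well-posedness, which we do not prove for a star with a free surface. Fix an integer $r\ge3$ and $\kappa>0$, and take $\alpha=\kappa\varepsilon^{3r}$, so that the data have size at most $C\kappa$ in $H^r$. Assume that, for each fixed $T$ and as $\varepsilon\to0$, the solutions exist on $[0,T]$, that $\theta\to0$, and that $Q(t)\le C_TQ(0)$.

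Equations (\ref{eq:duh}) and (\ref{eq:L0}) then give $|\ell(T)|=\alpha e^{\sigma T}[\frac12+o(1)]$. The Fourier transform of $f_\chi$ is centred at distance $\varepsilon^{-3}$ from the origin and decays rapidly on the scale $\varepsilon^{-2}$, so $\|f_\chi\|_{H^{-r}}\le C\varepsilon^{3r}$. For small $\varepsilon$ it follows that
\begin{equation}
\|\delta q(T)\|_{H^r(\mathcal U)}\ge\kappa\,e^{\sigma T}/C .\label{eq:sob}
\end{equation}
Data of arbitrarily small size $\kappa$ thus reach a fixed size within a time $\sigma^{-1}\ln(1/\kappa)+O(1)$.

We now apply the theorem to poloidal fields. Consider a stationary axisymmetric star in coordinates $(t,x^1,x^2,\phi)$, where $t$ is now the time at infinity. As in the models of \citet{Bocquet1995}, the spacetime is circular: the metric has no components that mix $(t,\phi)$ with $(x^1,x^2)$. The flow is $u=u^t(\partial_t+\Omega\,\partial_\phi)$, and $\Omega$ need not be constant. The field has $b^t=b^\phi=0$, and $\sqrt{4\pi}\,D(\beta^1,\beta^2)=\pm(\partial_2\psi,-\partial_1\psi)$, where $\psi$ is the covariant $\phi$-component of the vector potential.

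\medskip\noindent\textbf{Corollary 1.} \textit{If $\psi$ has a nondegenerate extremum at an interior point near which the star is smooth, then the star is unstable. The growth rate per unit time at infinity is at least}
\begin{equation}
\gamma_\infty=\frac{1}{(u^t)^2}\left[\frac{\partial_1^2\psi\,\partial_2^2\psi-(\partial_1\partial_2\psi)^2}{4\pi\,(-g)\,(e+p)}\right]^{1/2},\label{eq:rate}
\end{equation}
\textit{evaluated on the neutral line. This holds for every rotation law, stratification and field strength for which the equilibrium exists.}

\medskip\noindent\textit{Proof.} At the extremum, the meridional block of $\partial_j\beta^i$ is traceless and has determinant $\Lambda^2=\det(\partial_i\partial_j\psi)/(4\pi D^2)>0$. The $\phi$-component of Eq.~(\ref{eq:ind}) is Ferraro's law, $\beta^j\partial_j\Omega=0$. Differentiating it and inverting that block gives $\nabla\Omega=0$ on the neutral line. In coordinates corotating with the line we thus have $\bm v=O(|x|^2)$, so each of its points is an elliptic null.

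The plane $\Sigma$ is spanned by $\partial_1$ and $\partial_2$, so $\omega_k$ is proportional to $\partial_1u_2-\partial_2u_1$. This vanishes, because circularity gives $u_1=u_2=0$. Hence $\lambda=\gamma$ solves Eq.~(\ref{eq:disp}) for any $N_k^2$. Dividing by $u^t$ to convert from proper time gives Eq.~(\ref{eq:rate}). \hfill$\square$

\medskip
Rotation enters Eq.~(\ref{eq:rate}) only through the stellar structure and time dilation. In particular, there is no reduction by a factor $\gamma/\Omega$, of the kind found for toroidal fields by \citet{Pitts1985}. At fixed structure and field geometry the bound is exactly linear in the field strength, however weak the field.

As an illustration, take the Newtonian, weak-field limit of a nonrotating star with $p\propto\rho^2$, radius $R$, mean density $\langle\rho\rangle$ and polar field $B_0$. The dipolar solution \citep{Monaghan1965} is
\begin{gather*}
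\psi=\frac{B_0R^2}{2(\pi^2-6)}H(\zeta)\sin^2\vartheta,\qquad \zeta=\pi r/R,\\
H=\zeta^2+3(\zeta-2/\zeta)\sin\zeta+6\cos\zeta .
\end{gather*}
The maximum of $H$ lies at $\zeta\approx2.403$, where $H\approx4.510$, $H''\approx-3.290$ and $\rho\approx0.921\langle\rho\rangle$. Equation (\ref{eq:rate}) gives
\begin{equation}
\gamma\approx3.9\,\frac{B_0}{R\sqrt{4\pi\langle\rho\rangle}} .
\end{equation}
For the mass and radius used by \citet{Ciolfi2011}, $1.41\,M_\odot$ and $12.1\,$km, we find $1/\gamma\approx0.33\,$ms at $6.5\times10^{16}\,$G and $21\,$s at $10^{12}\,$G. The latter is of the same order as their extrapolated value of about $10\,$s.

The proof also suggests why simulations of rapid rotators can show slower growth; this remark is only an estimate. The Coriolis force acts through the azimuthal velocity. For a mode of azimuthal number $m$ and meridional width $\Delta$, this is smaller than the meridional velocity by a factor of about $R/(m\Delta)$. The full rate should therefore be reached once $m\gg(\Omega/\gamma)(R/\Delta)$, which may be beyond the available resolution.

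Since the theorem uses no axial symmetry, it applies to more general fields. By rigid rotation we mean that $u^\mu$ is parallel to a Killing vector $\xi^\mu$ inside the star. For an oblique rotator this is the usual idealisation in which radiation reaction and precession are neglected.

\medskip\noindent\textbf{Corollary 2.} \textit{Consider a smooth equilibrium with an elliptic null and no assumed spatial symmetry.}

\textit{(a) If it is static, it is unstable with growth rate at least $\gamma$.}

\textit{(b) If it rotates rigidly and $N_k^2>\gamma^2$, it is unstable with growth rate at least}
\begin{equation}
\gamma\left[\frac{N_k^2-\gamma^2}{N_k^2-\gamma^2+4\omega_k^2}\right]^{1/2}.\label{eq:strat}
\end{equation}

\textit{(c) Suppose that it rotates rigidly, solves the Einstein equations, is simply connected, and has $w=w(p)$ in equilibrium. If the null belongs to a smooth closed curve of elliptic nulls, then the growth rate is at least the value of $\gamma$ at some point of that curve, whatever the spin and the obliquity.}

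\medskip\noindent\textit{Proof.} (a) Here $\bm\omega=0$, so $\lambda=\gamma$ is a root.

(b) As a function of $X=\lambda^2$, the left-hand side of Eq.~(\ref{eq:disp}) is negative at $0$ and nonnegative at $\gamma^2$. There is thus a root $X\in(0,\gamma^2]$. It satisfies
\[
\gamma^2-X=\frac{4\omega_k^2X}{X+N_k^2-\gamma^2}\le\frac{4\omega_k^2X}{N_k^2-\gamma^2},
\]
which gives Eq.~(\ref{eq:strat}).

(c) The twist of the Killing vector, $\varpi_\mu=\epsilon_{\mu\nu\rho\kappa}\xi^\nu\nabla^\rho\xi^\kappa$, is the vorticity multiplied by a nonvanishing function. Its exterior derivative is a constant multiple of $\epsilon_{\mu\nu\rho\kappa}\xi^\rho R^\kappa_{\ \iota}\xi^\iota$ (\citealt{Geroch1971}; \citealt{Wald1984}, Section 7.1). Since $T^\mu_{\ \nu}u^\nu=-(e+b^2/2)u^\mu$, the Einstein equations make $R^\mu_{\ \nu}\xi^\nu$ parallel to $\xi^\mu$. The twist is therefore closed, and its integral round the curve is zero. At some point, then, $\bm\omega$ is orthogonal to the tangent $\bm\tau$.

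Because $\bm\beta$ vanishes along the curve, $A\bm\tau=0$. In a barotropic equilibrium $\bm{\mathcal A}$ is a multiple of $\bm a$, so $A^2$ is symmetric by Eq.~(\ref{eq:sym}). Its kernel is then orthogonal to its range $\Sigma$, which means that $\bm\tau$ is parallel to $\bm k$. Thus $\omega_k=0$ at that point, and $\lambda=\gamma$ is a root. \hfill$\square$

\medskip
The last question is what the instability can lead to. It is known that ideal motions preserve the local structure of magnetic nulls \citep[e.g.][]{Hornig1996}. Combined with Corollary 2, this restricts the final state.

\medskip\noindent\textbf{Corollary 3.} \textit{In a smooth ideal evolution, consider a fluid element at which initially $\bm\beta=0$ and $\partial_j\beta^i$ has eigenvalues $0,\pm i\Lambda$, with $\Lambda>0$. Suppose that, along some sequence of times, the element tends to an interior point of a smooth static equilibrium, and that $\bm\beta$ converges to the equilibrium field in $C^1$ near that point. Then this equilibrium is unstable with growth rate at least $n\Lambda/\sqrt w$, where $n$ and $w$ take their final values and $\Lambda$ its initial one.}

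\medskip\noindent\textit{Proof.} Let $V^i_{\ j}=\partial_jv^i$ and $A^i_{\ j}=\partial_j\beta^i$ along the worldline of the element. Equation (\ref{eq:ind}) gives $d\bm\beta/dt=V\bm\beta$, so $\bm\beta$ remains zero there. The gradient of the same equation then gives $dA/dt=VA-AV$, so the eigenvalues of $A$ are constant. Both properties pass to the $C^1$ limit. The final state therefore has an elliptic null with the same $\Lambda$, and Corollary 2(a) applies. \hfill$\square$

\medskip
Every element of the initial neutral line is of this type, whatever velocity perturbation is applied. However much toroidal field is generated nearby, ideal motions cannot place any on the line itself, and they alter $\gamma$ only through the factor $n/\sqrt w$. A stable configuration such as that reported by \citet{Ciolfi2011} therefore cannot be a smooth static limit of ideal dynamics with the neutral line still inside the star. It must involve non-ideal effects, a loss of $C^1$ convergence (as in current sheets), the expulsion of the whole line, or persistent motion.

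\section{Summary}

We have proved that a nondegenerate neutral line makes a poloidal field unstable in a relativistic star, with a growth rate no smaller than Eq.~(\ref{eq:rate}). The result needs neither the Cowling approximation nor a model of the surface. It holds for any field strength and stratification, and for rigid or differential rotation of any speed. It thus extends the instability found numerically by \citet{Ciolfi2011} to all these cases, and establishes the insensitivity to rotation that \citet{Braithwaite2007} inferred from Newtonian simulations.

The mechanism requires only an elliptic null, and is governed in general by Eq.~(\ref{eq:disp}). It operates in static stars of any geometry, and in oblique rotators that are barotropic or sufficiently stratified. Because the null is frozen into the fluid, smooth ideal relaxation to a static state cannot remove the instability while the null remains in the interior.

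Our rates are lower bounds obtained at short wavelengths. They do not give the growth of a particular low-$m$ mode or the nonlinear loss of magnetic energy, both of which rotation may slow. The Sobolev-norm statement, Eq.~(\ref{eq:sob}), assumes well-posedness, whereas Eq.~(\ref{eq:main}) does not. We have not treated degenerate neutral lines, fields with a toroidal component on the line itself, or nulls lying in elastic or superconducting matter.

\end{document}
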